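# A short proof of Mieda's theorem on the cohomology of the Lubin–Tate tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieda proved that the Euler characteristic of the Lubin–Tate tower realizes the Jacquet–Langlands correspondence modulo parabolically induced representations. We give a short local proof. We truncate in the Lubin–Tate tower and count fixed points in the Drinfeld tower. The one fixed point formula needed is proved here from Poincaré duality and the Künneth formula. No orbital integrals occur.

## 1. The theorem and what is new

Let $F/\mathbb Q_p$ be a finite extension, with ring of integers $\mathcal O$, uniformizer $\varpi$ and completed algebraic closure $C$. Fix $d\ge1$ and a prime $\ell\ne p$. Let $D$ be the central division algebra over $F$ of invariant $1/d$. Put
$$n=d-1,\qquad G=\mathrm{GL}_d(F),\qquad J=D^\times/\varpi^{\mathbb Z}.$$
The group $J$ is profinite. Coefficients are $\overline{\mathbb Q}_\ell$ unless indicated.

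For an open subgroup $K\subset \mathrm{GL}_d(\mathcal O)$, let $M_K$ be the Lubin–Tate space of level $K$ over $C$, taken modulo $\varpi^{\mathbb Z}$. For an irreducible smooth representation $\rho$ of $J$, set
$$H^i_{\rm LT}=\varinjlim_K H^i_c(M_K),\qquad H^i[\rho]=\operatorname{Hom}_J(H^i_{\rm LT},\rho)^{\rm sm},\qquad H[\rho]=\sum_i(-1)^iH^i[\rho].$$

Call $g\in G$ *elliptic* if its characteristic polynomial is irreducible. This is an open condition. For such $g$ there is $b\in D^\times$, unique up to conjugacy, with the same reduced characteristic polynomial. Put $\theta_\rho(g)=\operatorname{tr}\rho(b)$.

**Theorem** (Mieda [Mi12, Theorems 5.1, 4.3 and 1.1]).

**(a)** Each $H^i[\rho]$ is a $G$-representation of finite length.

**(b)** On elliptic elements, the character of $H[\rho]$ equals $d\,\theta_\rho$.

**(c)** In the Grothendieck group, $H[\rho]-(-1)^{d-1}d\,\mathrm{JL}(\rho)$ is an integer combination of representations induced from proper parabolic subgroups. Moreover $H[\rho]\neq0$.

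### Previous proofs

Mieda starts from Strauch's Lefschetz formula for $M_K$ and Strauch's count of fixed points through the Gross–Hopkins period map [St]. He then uses transfer of orbital integrals, Shalika germs, and Weyl integration on both groups.

Strauch proves his Lefschetz formula using a stratified boundary, Artin approximation of the group action, and Fujiwara's specialization of local terms. Mieda reproved it from a general trace formula for open adic spaces [Mi14]. Shen reproved it from that trace formula, a cell decomposition, and estimates in the building [Sh].

Hansen, Kaletha and Weinstein treat general local shtuka spaces by a Lefschetz–Verdier formula for v-stacks [HKW]. Global methods give more, including the Weil group action and the individual degrees [HT, Bo, Da].

### What is new

Only the proof is new. The reason for (b) goes back to Faltings [Fa94]: an elliptic element has $d$ fixed points on Drinfeld's space $\Omega$, and each should contribute $\theta_\rho(g)$. This is explained as a "naïve" argument in [HKW, §1.1]. The difficulty is to justify it, since $\Omega$ is not compact and its cohomology is infinite-dimensional. We justify it directly, with three observations.

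1. A large compact piece of $M_K$ carries all the cohomology of $M_K$. It can be moved to a finite cover of $\Omega$, where the fixed point count gives the character one element at a time. This removes the Gross–Hopkins map, orbital integrals, transfer, germs and Weyl integration.
2. The points of Berkovich projective space fixed by some member of a compact set of elliptic elements form a compact subset of $\Omega$. This replaces the boundary stratifications and cell decompositions.
3. The compatibility needed at the boundary in the Lefschetz formula holds after pushing forward from a product of analytic spaces to the product of their underlying topological spaces. This gives a short proof of the case of [Mi14] that we need.

No Lefschetz formula and no result of [Mi12] is quoted. The argument for (a) is essentially Mieda's, following [Far], and is included for completeness.

## 2. Results used

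**(A) Étale cohomology.** Put $\Lambda=\mathbb Z/\ell^k$. We use trace maps, Poincaré duality, base change for compact supports, and the projection formula [Be93, §§5.3, 7.2, 7.3, 7.7], [Hu96].

Quasi-compact open subsets of our rigid spaces correspond to compact strictly analytic domains of their Berkovich spaces, and have the same cohomology [Hu96, §8.3]. The words *compact*, *interior* and *boundary*, and the notation $|Y|$, refer to the Berkovich topology.

For a compact domain $A$ in a smooth space, $R\Gamma(A,\Lambda)$ is a perfect complex, compatibly in $k$ (for finiteness see [Be94, §5]). The $\ell$-adic cohomology of a quasi-compact open is obtained by inverse limit over $k$. The group $H^i_c(M_K)$ is the direct limit of Huber's groups $H^i_c$ of its quasi-compact opens [Hu98b].

**(B) The two towers** ([Dr], [Fa02], [FGL], in the form of [SW, §§6–7]). There is a perfectoid space $X$ with a right action of $G\times J$ such that, equivariantly,
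$$X\sim\varprojlim_K M_K,\qquad X\sim\varprojlim_L\Sigma_L .$$
Here $L$ runs over the open normal subgroups of $J$. The space $\Sigma_L$ is a $G$-equivariant finite étale $J/L$-torsor over
$$\Omega=\mathbb P^n_C\setminus\bigcup(F\text{-rational hyperplanes}).$$
The group $G$ acts on $\mathbb P^n$ through its standard representation or the dual; either convention will do.

The topological space of $X$ is the inverse limit along either tower. A quasi-compact open $U\subset X$ stable under $K$, respectively $L$, is therefore the preimage of a quasi-compact open $U/K\subset M_K$, respectively $U/L\subset\Sigma_L$. By [Sc, Corollary 7.18],
$$H^i(U,\Lambda)=\varinjlim_K H^i(U/K,\Lambda)=\varinjlim_L H^i(U/L,\Lambda).\tag{1}$$

Before dividing by $\varpi^{\mathbb Z}$, the $C$-points of $X$ are the quasi-isogeny classes of triples $(\mathcal X,\iota,\eta)$. Here $\mathcal X$ is a formal $\mathcal O$-module over $\mathcal O_C$, $\iota$ is a quasi-isogeny modulo $\varpi$ from the fixed module of height $d$ to $\mathcal X$, and $\eta$ identifies $F^d$ with the rational Tate module. The action is
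$$(\mathcal X,\iota,\eta)\cdot(g,b)=(\mathcal X,\iota b,\eta g).$$

**(C) Finiteness.** The space $M_K$ is the generic fibre of a finite disjoint union of formal schemes $\operatorname{Spf}R$, permuted by $J$ and by the normalizer of $K$. Each $R$ is the completed local ring of a scheme of finite type over $\breve{\mathcal O}$ at a closed point of the special fibre [St, §2.2, Theorem 2.3.1].

For $r\in|C^\times|$ with $r<1$, define $M_K(r)$ on each piece by the conditions $|f|\le r$ for all $f$ in the maximal ideal of $R$. It suffices to impose these on finitely many algebraic generators. The $M_K(r)$ are quasi-compact opens exhausting $M_K$. By their definition they are stable under $J$ and the normalizer of $K$.

Huber's theorem on tubes [Hu98a, Theorem 2.9] says the following. Given functions $f_1,\dots,f_s$ on a $C$-affinoid, the inclusion
$$\{|f_j|\le r\ \ \forall j\}\subset\bigcup_{r'<1}\{|f_j|\le r'\ \ \forall j\}$$
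is an isomorphism on $H^*_c(-,\mathbb F_\ell)$ for all $r<1$ close to $1$. By dévissage the same $r$ work for every $\Lambda$. Hence
$$H^*_c(M_K(r))\xrightarrow{\ \sim\ }H^*_c(M_K)\qquad\text{for $r$ close to }1.\tag{2}$$
In particular $H^*_c(M_K)$ is finite-dimensional.

**(D) Representation theory.**

- Subrepresentations of finitely generated smooth $G$-representations are finitely generated. Finitely generated admissible representations have finite length [Bn, Remarque 3.12].
- Characters of finite length representations are locally constant functions on the elliptic set (Harish-Chandra). For representations induced from proper parabolic subgroups they vanish there [vD].
- These induced representations and the discrete series generate the Grothendieck group ([Ze]; see also [Da, §2.1]). Here discrete series means irreducible and essentially square-integrable.
- The map $\mathrm{JL}$ is a bijection from the irreducible smooth representations $\tau$ of $D^\times$ to the discrete series of $G$. The character of $\mathrm{JL}(\tau)$ on elliptic elements is $(-1)^{d-1}\theta_\tau$ [DKV, Ro].

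The isomorphism of towers, the finiteness theory in (C), and (D) also underlie Mieda's proof.

## 3. A fixed point lemma

In this section all spaces are Berkovich spaces, and $R\Gamma_c$ is Berkovich's cohomology with compact supports.

**Lemma 1.** Let $Y$ be a separated smooth $C$-analytic space without boundary, of pure dimension $n$. Let $N\subset Y$ be a compact strictly analytic domain, with interior $N^\circ$ and boundary $\partial N=N\setminus N^\circ$. Let $\gamma:N\to N$ be a morphism. Assume that:

- $\gamma(x)\ne x$ for every point $x\in\partial N$;
- the fixed subspace $\operatorname{Fix}\gamma$, meaning the equalizer of $\gamma$ and the identity, consists of finitely many $C$-points, at each of which $1-d\gamma$ is invertible.

Then
$$\sum_i(-1)^i\operatorname{tr}(\gamma^*\mid H^i(N))=\#\operatorname{Fix}\gamma .$$

The proof follows the classical pattern of restricting the class of the graph to the diagonal. That the boundary enters only through a Künneth map is an insight of [Mi14].

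*Proof.* Put $P=R\Gamma(N,\Lambda)$. It suffices to prove $\operatorname{tr}(\gamma^*\mid P)=\#\operatorname{Fix}\gamma$ in $\Lambda$ for every $k$.

Let $\omega=\Lambda(n)[2n]$. Let $p,q$ be the projections of $N\times Y$, and write $\int_p$ and $\int_Y$ for the trace maps. With $j:Y\setminus N\hookrightarrow Y$, consider the triangle
$$\mathcal D\longrightarrow\omega\longrightarrow Rj_*\omega,\qquad \mathcal D=R\underline\Gamma_N\,\omega .$$
The complex $\mathcal D$ is supported on $N$ and equals $\omega$ on $N^\circ$. Poincaré duality gives $R\Gamma(Y,\mathcal D)=P^\vee$, the pairing being cup product followed by $\int_Y$.

Let $A\subset N$ be a compact domain, $V\subset Y$ an open subset, and $\mathcal G\in D^+(V,\Lambda)$. Since $A$ is compact, $Rq_*=Rq_!$ on $A\times V$. Base change, the projection formula and the perfectness of $R\Gamma(A,\Lambda)$ give
$$R\Gamma(A\times V,q^*\mathcal G)=R\Gamma(A,\Lambda)\otimes^{\mathbb L}R\Gamma(V,\mathcal G).\tag{3}$$

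*Step 1: the class of the graph.* Let $\Gamma\subset N\times Y$ be the graph of $\gamma$. It is a section of the smooth map $p$, so duality for $p$ gives
$$H^0_\Gamma(N\times Y,\omega)=\operatorname{Hom}(Rp_!\Lambda_\Gamma,\Lambda)=H^0(N,\Lambda).$$
Let $u$ be the class corresponding to $1$. By this definition, $\gamma^*$ is the composite
$$P\xrightarrow{q^*}R\Gamma(N\times N,\Lambda)\xrightarrow{\cup u}R\Gamma_c(N\times Y,\omega)\xrightarrow{\int_p}P.\tag{4}$$

*Step 2: lifting the class.* Define closed subsets of $N\times N$ by
$$S=\{z: q(z)=\gamma(p(z))\in\partial N\},\qquad Z=\Gamma\cup S .$$
The equality defining $S$ is an equality of points of $|N|$. By hypothesis $S$ misses the diagonal. Put $\mathcal F=q^*Rj_*\omega$. We claim that
$$R\Gamma_Z(N\times Y,\mathcal F)=0.\tag{5}$$

The complex $\mathcal F$ vanishes on the open set $N\times N^\circ$, which contains $Z\setminus S$. So it suffices to prove (5) with $S$ in place of $Z$.

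Let $\nu$ be the natural map from the étale site of $N\times Y$ to the topological space $|N|\times|Y|$. Let $j'$ be the inclusion of the open subset $|N|\times|Y\setminus N|$. By (3), restriction
$$R\Gamma(A\times V,\mathcal F)\longrightarrow R\Gamma(A\times(V\setminus N),\mathcal F)$$
is an isomorphism: both sides are $R\Gamma(A,\Lambda)\otimes^{\mathbb L}R\Gamma(V\setminus N,\omega)$.

Every point of $N$ has a basis of neighbourhoods that are compact domains. Passing to stalks therefore gives
$$R\nu_*\mathcal F\xrightarrow{\ \sim\ }Rj'_*j'^*R\nu_*\mathcal F .$$
Thus $R\nu_*\mathcal F$ has no cohomology with support in any closed subset of $|N|\times|N|$. The set $S$ is the preimage of such a subset. This proves (5).

By (5), the image of $u$ in $H^0_Z(N\times Y,\omega)$ lifts to a class
$$v\in H^0_Z(N\times Y,q^*\mathcal D).$$

*Step 3: taking the trace.* Forget the support of $v$. By (3) we obtain an element of
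$$H^0(N\times Y,q^*\mathcal D)=H^0(P\otimes^{\mathbb L}P^\vee)=\operatorname{End}(P).$$
The corresponding endomorphism is pullback by $q$, then cup product with $v$, then $\int_p$. Since $v$ lifts $u$, this is the composite (4), namely $\gamma^*$.

The trace of an endomorphism is its image under evaluation $P\otimes^{\mathbb L}P^\vee\to\Lambda$. Evaluation is cup product followed by $\int_Y$, and cup product is restriction along the diagonal $\Delta:N\to N\times Y$. Hence
$$\operatorname{tr}(\gamma^*\mid P)=\int_Y\Delta^*v .$$
The class $\Delta^*v$ is supported on $\Delta^{-1}Z=\operatorname{Fix}\gamma$. This finite set lies in $N^\circ$, where $\mathcal D=\omega$. So the trace is the sum, over the fixed points $x$, of the integral of the component of $\Delta^*u$ at $x$.

*Step 4: the local terms.* Choose local coordinates $t$ at a fixed point $x$. Let $e\in H^0_{\{0\}}(\mathbb A^n,\omega)$ be the class of integral $1$. Near $(x,x)$, the map
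$$(y,z)\mapsto\bigl(y,\ t(z)-t(\gamma y)\bigr)$$
is an open immersion over $N$ carrying $\Gamma$ to the zero section. Trace maps commute with open immersions and base change, so $u$ is locally the pullback of $e$.

Therefore $\Delta^*u$ is, near $x$, the pullback of $e$ by $y\mapsto t(y)-t(\gamma y)$. This map is a local isomorphism because $1-d\gamma$ is invertible. The local term is thus $1$. ∎

## 4. Proof of the theorem

Fix an open normal pro-$p$ subgroup $L\subset J$ on which $\rho$ is trivial. Put $Q=J/L$ and $\Sigma=\Sigma_L$. For a $J$-stable quasi-compact open $U\subset X$, define the finite-dimensional space
$$W^i(U)=\bigl(H^i(U/L)\otimes\rho\bigr)^Q .$$

**Lemma 2.** Let $K\subset\mathrm{GL}_d(\mathcal O)$ be an open pro-$p$ subgroup stabilizing $U$. Then $K$ acts on $W^i(U)$ through a finite quotient, and
$$\operatorname{Hom}_J\bigl(H^{2n-i}_c(U/K),\rho\bigr)\cong W^i(U)^K .$$
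This isomorphism commutes with every element of $G$ that normalizes $K$ and stabilizes $U$.

*Proof.* Since $K$ and $L$ are pro-$p$, (1) gives
$$H^i(U/K,\Lambda)=H^i(U,\Lambda)^K,\qquad H^i(U/L,\Lambda)=H^i(U,\Lambda)^L,$$
and both groups act smoothly on $H^i(U,\Lambda)$. So $K$ acts continuously on the finitely generated $\mathbb Z_\ell$-module $H^i(U/L,\mathbb Z_\ell)$. Its image is finite because $\ell\ne p$.

Taking invariants under the other group and passing to the limit over $k$ gives $H^i(U/K)^L=H^i(U/L)^K$. Finally, Poincaré duality identifies the left side of the asserted isomorphism with $(H^i(U/K)^L\otimes\rho)^Q$. ∎

### Proof of (a)

The representation $H^i[\rho]$ is the contragredient of $\operatorname{Hom}_J(\rho,H^i_{\rm LT})$, which is admissible by (C). It suffices to show that the latter is finitely generated.

Take the standard affinoid covering of $\Omega$ indexed by the chambers $c$ of the Bruhat–Tits building [Dr], and let $U_c\subset X$ be the preimages. The group $G$ permutes the $U_c$ transitively, and each meets only finitely many others.

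Write $H^b_c(U)=\varinjlim_K H^b_c(U/K)$. The Čech spectral sequences of finite subfamilies give, in the limit, an equivariant spectral sequence
$$E_1^{-a,b}=\bigoplus_{c_0,\dots,c_a}H^b_c(U_{c_0}\cap\dots\cap U_{c_a})\ \Longrightarrow\ H^{b-a}_{\rm LT},\qquad 0\le b\le 2n .$$

Apply the exact functor $\operatorname{Hom}_J(\rho,-)$. Each summand becomes finite-dimensional, because Lemma 2 bounds its dimension at level $K$ independently of $K$. For fixed $a$, the tuples with nonempty intersection form finitely many $G$-orbits. So each $E_1$-term becomes finitely generated, and by (D) so does the abutment. ∎

### Proof of (b)

Let $g$ be elliptic. Identify $F^d$ with the field $E=F[g]$, and let $\mathfrak p$ be the maximal ideal of $\mathcal O_E$. The groups
$$\{x\in G:(x-1)\mathfrak p^i\subset\mathfrak p^{i+m}\text{ for all }i\},\qquad m\ge1,$$
are pro-$p$, are normalized by $g$, and form a basis of neighbourhoods of $1$.

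Take one of them, $K\subset \mathrm{GL}_d(\mathcal O)$, so small that $gK$ consists of elliptic elements and both $\theta_\rho$ and the character $\Theta$ of $H[\rho]$ are constant on $gK$. Then
$$\Theta(g)=\sum_i(-1)^i\operatorname{tr}\bigl(g\mid\operatorname{Hom}_J(H^i_c(M_K),\rho)\bigr).\tag{6}$$

*Step 1: the fixed points lie in a compact set.* Let $\Phi\subset|\mathbb P^n|$ be the set of points fixed by some element of $gK$. It is compact, being the projection of a closed subset of $gK\times|\mathbb P^n|$.

Moreover $\Phi\subset\Omega$. Indeed, if $x\notin\Omega$, the $F$-rational linear forms vanishing at $x$ form a nonzero proper subspace. This subspace is preserved by every element fixing $x$, and an elliptic element preserves no such subspace.

*Step 2: truncation.* The preimage of $\Phi$ in $\Sigma$ is compact. Choose a compact domain $N_0\subset\Sigma$ containing it in its interior.

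The preimage of $N_0$ in $X$ is quasi-compact. So for $r$ close to $1$ it lies in the preimage $U$ of $M_K(r)$. Choose such an $r$ for which (2) also holds. The set $U$ is stable under $g$, $K$ and $J$. Put $N=U/L$, a compact domain in $\Sigma$ containing $N_0$.

By (6), (2) and Lemma 2,
$$\Theta(g)=\sum_i(-1)^i\operatorname{tr}\bigl(g\mid W^i(U)^K\bigr)=\int_{gK}\sum_i(-1)^i\operatorname{tr}\bigl(h\mid W^i(U)\bigr)\,dh,\tag{7}$$
where $gK$ has mass $1$.

*Step 3: counting.* Fix $h\in gK$ and $b\in Q$. Every point of $|\Sigma|$ fixed by $(h,b)$ lies over $\Phi$, hence in the interior of $N$.

The element $h$ has $d$ distinct eigenvalues. Its fixed subspace in $\mathbb P^n$ therefore consists of $d$ points, at which $1-dh$ is invertible. They lie in $\Phi\subset\Omega$. Since $\Sigma\to\Omega$ is finite étale, Lemma 1 applies to $(h,b)$ acting on $N$. Averaging over $Q$ gives
$$\sum_i(-1)^i\operatorname{tr}\bigl(h\mid W^i(U)\bigr)=\frac1{|Q|}\sum_{b\in Q}\#\operatorname{Fix}(h,b)\,\operatorname{tr}\rho(b)=\frac1{|Q|}\sum_y\operatorname{tr}\rho(b_y).\tag{8}$$
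Here $y$ runs over the $d\,|Q|$ points of $\Sigma$ above those $d$ points, and $b_y$ is the unique element of $Q$ such that $(h,b_y)$ fixes $y$.

We identify $b_y$ as in [HKW, §1.1]. Lift $y$ to a triple $(\mathcal X,\iota,\eta)$. The fibres of $X(C)\to\Omega(C)$ are $J$-torsors, so $b_y$ has a lift $\beta\in D^\times$ such that $(h,\beta)$ fixes the class of this triple. This means that there is a self-quasi-isogeny $\varepsilon$ of $\mathcal X$ with
$$\varepsilon\eta=\eta h,\qquad \varepsilon\iota=\iota\beta .$$

Let $f$ be the characteristic polynomial of $h$. The first equation gives $f(\varepsilon)=0$, since the Tate module functor is faithful. The second then gives $f(\beta)=0$. As $f$ is irreducible of degree $d$, it is the reduced characteristic polynomial of $\beta$. Thus $\operatorname{tr}\rho(b_y)=\theta_\rho(h)$.

So (8) equals $d\,\theta_\rho(h)=d\,\theta_\rho(g)$, and (7) gives $\Theta(g)=d\,\theta_\rho(g)$. ∎

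### Proof of (c)

By (a) and (D), we can write
$$H[\rho]=\sum_\tau a_\tau\,\mathrm{JL}(\tau)+I,$$
where the sum is finite, $a_\tau\in\mathbb Z$, and $I$ is an integer combination of representations induced from proper parabolic subgroups. Taking characters on elliptic elements and using (b), we get
$$d\operatorname{tr}\rho(b)=(-1)^{d-1}\sum_\tau a_\tau\operatorname{tr}\tau(b)$$
for every $b\in D^\times$ of degree $d$ over $F$. Such $b$ are dense, so the identity holds on all of $D^\times$.

By linear independence of characters, $a_\rho=(-1)^{d-1}d$ and every other $a_\tau$ is zero. This holds for any such expression of $H[\rho]$. Hence $H[\rho]$ is nonzero, even modulo induced representations. ∎
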